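\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{aapplication}{Application}
\renewcommand{\theaapplication}{\Alph{aapplication}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FI}{\mathbf{FI}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HH}{\mathbf{H}^{\FI}}
\newcommand{\Hm}{\mathrm{H}_{\mathfrak m}}
\newcommand{\Gm}{\Gamma_{\mathfrak m}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\hm}{h^{\max}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
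\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PConf}{\mathrm{PConf}}
\DeclareMathOperator{\coker}{coker}

\title{A short proof of linear ranges in representation stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two general theorems of Church, Miller, Nagpal and Reinhold on spectral sequences and chain complexes of $\FI$-modules, with linear bounds in both. The proofs rest on one observation about the cone of the map from a complex to its shift. They use only standard homological algebra. In particular, they need neither the regularity theorem, nor the shift theorem, nor noetherianity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $\FI$-module is a functor from finite sets and injections to abelian groups. A stable range for a sequence of $\FI$-modules $M^k$ is a bound, in terms of $k$, on the degrees $t_0(M^k)$ and $t_1(M^k)$ of their generators and relations. Church, Miller, Nagpal and Reinhold \cite{CMNR} found such ranges by following two further invariants, the \emph{stable degree} $\delta$ and the \emph{local degree} $\hm$, through two kinds of argument, which they named Type~A and Type~B. Their main results are one general theorem for each type. We prove both theorems from the definitions, with bounds at least as good as the original ones.

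The original proofs draw on the regularity theorem of Church and Ellenberg \cite{CE}, on Nagpal's shift theorem and complexes of semi-induced modules \cite{Na}, and on the computation of local cohomology by Li and Ramos \cite{LR}. We replace all of these by the following observation.

Let $KM$ and $\Delta M$ be the kernel and cokernel of the map from $M$ to its shift $\Sigma M$. For a chain complex $X$, let $\bD X$ be the mapping cone of $X\to\Sigma X$. There is an exact sequence
\[
0\to\Delta \rH_k(X)\to \rH_k(\bD X)\to K\rH_{k-1}(X)\to0 .
\]
Every non-bijective injection acts by zero on the third term. Since this term is a quotient of the second, it vanishes above the generation degree of the second. From there on the first two terms agree, and it follows that
\[
t_0(\rH_k(X))\le t_0(\rH_k(\bD X))+2 .
\]
The functor $\bD$ lowers the degree of $\FI$-homology by one, so iterating gives a linear bound. Nothing needs to be known about $\rH_{k-1}(X)$. This removes the induction on $k$ that causes quadratic growth in \cite{CMNR}.

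All of our invariants are at least $-1$. Throughout, an upper bound below $-1$ is to be read as $-1$.

\subsection*{Type A stability arguments}

Here one knows a page of a spectral sequence and wants to control its limit. The following contains \cite[Theorem~A]{CMNR} and its quantitative form \cite[Proposition~4.1]{CMNR}.

\begin{atheorem}\label{thm:A}
Consider a first quadrant cohomological spectral sequence $E_r^{p,q}\Rightarrow M^{p+q}$ of $\FI$-modules. Suppose that on some page, for every $k\geq 0$, the terms of total degree $k$ satisfy $\delta\le\delta_k<\infty$ and $\hm\le\eta_k<\infty$. Put $\delta_{-1}=\eta_{-1}=-1$. Then $M^k$ and all $E_\infty^{p,k-p}$ satisfy
\[
\delta\le\delta_k\qquad\text{and}\qquad
\hm\le\max(\eta_{k-1},\ \eta_k,\ \eta_{k+1},\ 2\delta_{k-1}-2,\ 2\delta_k-2).
\]
In particular, linear bounds on one page give linear bounds in the limit.
\end{atheorem}

Bounds of this page-independent kind are due to Bahran \cite{Ba3}, and our induction over the pages is essentially his. His proof starts from the estimates on local cohomology in \cite[Theorem~2.10 and Proposition~3.3]{CMNR}, and so from the structure theory listed above. Our contribution is a direct proof of the one estimate that is needed (Proposition~\ref{prop:higher}).

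Write $\PConf(\cM)$ for the ordered configuration spaces of a manifold $\cM$. With a spectral sequence of Miller and Wilson as input, we recover \cite[Application~A]{CMNR} with smaller constants. Ranges of this quality also appear in \cite{Ba1}.

\begin{aapplication}\label{app:A}
Let $\cM$ be a connected manifold of dimension at least $2$. Put $\mu=2$ for surfaces and $\mu=1$ otherwise. For $k\ge1$ and any abelian group $A$, the $\FI$-module $\rH^k(\PConf(\cM);A)$ satisfies
\[
\delta\le\mu k,\qquad \hm\le2\mu k-2,\qquad t_0\le2\mu k,\qquad t_1\le2\mu k+1 .
\]
\end{aapplication}

\subsection*{Type B stability arguments}

Here one knows the degrees $\bt_k(X)$ of the $\FI$-hyperhomology of a complex $X$ and wants to control its ordinary homology. The following contains \cite[Theorem~B]{CMNR} and its quantitative form \cite[Theorem~5.1]{CMNR}.

\begin{atheorem}\label{thm:B}
Let $X$ be a chain complex of $\FI$-modules, and let $a,b\ge-1$ be integers with $\bt_k(X)\le a$ and $\bt_{k+1}(X)\le b$. Then $M=\rH_k(X)$ satisfies:
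\begin{enumerate}
\item $\delta(M)\le a$.
\item $\hm(M)\le\max(2a-2,\ a+b-1)$.
\item $t_0(M)\le2a$.
\item $t_1(M)\le\max(2a+1,\ a+b)$.
\end{enumerate}
In particular, if $\bt_k(X)$ grows at most linearly in $k$, then so do all four invariants of $\rH_k(X)$.
\end{atheorem}

The first linear bounds in this setting, $t_0\le 2a+1$ and $t_1\le2\max(a,b)+2$, are due to Gan and Li \cite{GL2}. They replace $X$ by a complex of projectives, filter it by generation degree, and apply the regularity theorem to the resulting pieces. Bahran \cite{Ba1} sharpened their argument. He obtained (3), and also (2) and (4) when $b\le a+1$. For strictly increasing bounds on the $\bt_k$ he has further refinements, which can be better than (3) and (4) and which we do not reprove. Gu\`es \cite{Gu} extended the theorem of Gan and Li to $\FI$-spectra by means of a cardinality filtration.

Our method is closest to the proofs of the regularity theorem by induction on the derivative of a module, due to Li \cite{Li}, Gan \cite{Ga1} and Church \cite{Ch}. We run the induction on the complex itself, so that neither a filtration nor a regularity theorem is needed.

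Write $\GL_n(R,I)$ for the kernel of $\GL_n(R)\to\GL_n(R/I)$. With a theorem of Charney as input, we obtain a linear form of \cite[Application~B]{CMNR}; compare \cite{GL2,Ba1}. The omitted case $I=R$ is classical homological stability \cite{vdK}.

\begin{aapplication}\label{app:B}
Let $R$ satisfy Bass's condition $\mathrm{SR}_{d+2}$, and let $I\subset R$ be a proper two-sided ideal. For any abelian group $A$, the $\FI$-module $\rH_k(\GL(R,I);A)$ satisfies
\[
\delta\le2k+d,\qquad \hm\le4k+2d+1,\qquad t_0\le4k+2d,\qquad t_1\le4k+2d+2 .
\]
\end{aapplication}

In both applications, finite Betti numbers are polynomial in $n$ for $n>\hm$ (Corollary~\ref{cor:finite}).

\subsection*{Outline of the paper}

We fix definitions in \S\ref{sec:prelim} and compare a module with its derivative in \S\ref{sec:derivative}. We prove Theorem~\ref{thm:B} in \S\ref{sec:B}, and then use it to prove Theorem~\ref{thm:A} in \S\ref{sec:A}. Results from the literature are used only in the two applications.

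\section{Preliminaries on $\FI$-modules}\label{sec:prelim}

This section contains the definitions and some known formal facts, with proofs. We write $M_n$ for the value of $M$ on $[n]=\{1,\dots,n\}$. The phrase ``in degree $n$'' refers to sets of size $n$, unless we say ``homological degree''. We let $\deg M$ be the supremum of those $n$ with $M_n\ne0$, with $\deg 0=-1$. A module is also regarded as a complex in homological degree $0$.

\subsection{Shifts, derivatives and cones}

The shift is the exact functor given by $(\Sigma M)_S=M_{S\sqcup\{\star\}}$. The inclusions $S\subset S\sqcup\{\star\}$ induce a map $\iota\colon M\to\Sigma M$, with kernel $KM$ and cokernel $\Delta M$. Any non-bijective injection out of $S$ factors through $S\sqcup\{\star\}$, so it acts by zero on $KM$.

Let $W$ be a functor from finite sets and bijections to abelian groups. The \emph{induced} module on $W$ is given by $\cI(W)_S=\bigoplus_{U\subseteq S}W_U$. Sorting the subsets of $S\sqcup\{\star\}$ by whether they contain $\star$ gives
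\begin{equation}\label{eq:induced}
K\cI(W)=0,\qquad \Delta\cI(W)=\cI(\Sigma W).
\end{equation}
Free $\FI$-modules, that is, direct sums of the projectives $\Z[\mathrm{Hom}_{\FI}([m],-)]$, are induced.

For a chain complex $X$, put $\bD X=\mathrm{Cone}(\iota\colon X\to\Sigma X)$. The functor $\bD$ is exact, preserves quasi-isomorphisms, and commutes with $\Sigma$. The long exact sequence of the cone breaks into short exact sequences of $\FI$-modules
\begin{equation}\label{eq:main}
0\to\Delta \rH_k(X)\to \rH_k(\bD X)\to K\rH_{k-1}(X)\to0 .
\end{equation}
By induction on $n$, the complex $(\bD^nX)_0$ is the total complex of the cube $U\mapsto X_U$, where $U\subseteq[n]$ and $X_U$ is raised by $n-|U|$ in homological degree.

\subsection{$\FI$-homology}

Let $\rH_0^{\FI}(M)_n$ be the quotient of $M_n$ by the images of the $M_U$ for $U\subsetneq[n]$. Thus $\rH_0^{\FI}(M)_n=(\Delta^nM)_0$. We write $\rH_i^{\FI}$ for the left derived functors of $\rH_0^{\FI}$, and $\HH_k$ for its hyper-derived functors on bounded-below complexes. Put
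\[
t_i(M)=\deg\rH_i^{\FI}(M),\qquad \bt_k(X)=\deg\HH_k(X).
\]
So $t_0(M)\le g$ means that $M$ is generated in degrees $\le g$.

The next lemma is the Koszul description of $\FI$-homology \cite{CE,GL1}. For its formulation with cubes and the cone $\bD$, see also \cite[\S1]{Gu}.

\begin{lemma}\label{lem:cube}
If $X$ is bounded below, then $\HH_k(X)_n\cong\rH_k(\bD^nX)_0$.
\end{lemma}

\begin{proof}
Both sides respect quasi-isomorphisms, so we may assume that $X$ consists of free modules. By \eqref{eq:induced}, for any complex $P$ of induced modules the map $\bD P\to\Delta P$ is a quasi-isomorphism onto another such complex. Hence $(\bD^nX)_0\simeq(\Delta^nX)_0=\rH_0^{\FI}(X)_n$.
\end{proof}

For unbounded complexes we take this formula as the definition of $\HH_k(X)_n$. For every complex it gives
\begin{equation}\label{eq:drop}
\bt_k(\bD X)=\max(\bt_k(X)-1,\,-1).
\end{equation}

\begin{lemma}\label{lem:vanish}
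For $a\geq-1$, we have $\bt_k(X)\le a$ if and only if $\rH_k(\bD^jX)=0$ for all $j>a$.
\end{lemma}

\begin{proof}
The first condition says that these modules vanish in degree $0$. The exact sequences
\[
\rH_k(\bD^jX)_n\to\rH_k(\bD^jX)_{n+1}\to\rH_k(\bD^{j+1}X)_n
\]
carry their simultaneous vanishing from degree $n$ to degree $n+1$.
\end{proof}

\subsection{Stable degree and local degree}

An element of $M$ is \emph{torsion} if some injection kills it. The torsion elements form a submodule $\Gm M$. If $T$ is a torsion module and $\iota$ is injective on $T$ in degrees $>c$, then $T$ vanishes in those degrees. That is,
\begin{equation}\label{eq:torsion}
\deg T=\deg KT\qquad\text{for torsion }T.
\end{equation}

The \emph{stable degree} $\delta(M)$ is the least $d\ge-1$ for which $\Delta^{d+1}M$ is torsion, or $\infty$ if there is none. Torsion modules form a Serre subcategory that is preserved by $\Sigma$ and contains every $KM$. On the quotient category, $\iota$ is therefore a monomorphism of exact functors, so $\Delta$ is exact there \cite{DV}. Hence
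\begin{equation}\label{eq:delta}
\delta(M)=\max(\delta(L),\delta(M/L))\qquad\text{for }L\subseteq M.
\end{equation}

The \emph{local cohomology} functors $\Hm^i$ are the right derived functors of $\Gm$. Their values are torsion modules. The \emph{local degree} is $\hm(M)=\sup_i\deg\Hm^i(M)$.

The functor $\Sigma$ commutes with $\Gm$. It also preserves injectives, since it has the exact left adjoint that sends $M$ to $S\mapsto\bigoplus_{s\in S}M_{S\setminus\{s\}}$ \cite{Ga2}. Applying $\iota$ to an injective resolution of $M$, we find that
\begin{equation}\label{eq:commute}
\Hm^i(\Sigma M)=\Sigma\Hm^i(M),\qquad \Hm^i(\iota)=\iota .
\end{equation}
In particular $\Hm^i(M)_n=\Hm^i(\Sigma^nM)_0$, so local cohomology in degree $n$ depends only on the module in degrees $\ge n$.

\section{Comparing a module with its derivative}\label{sec:derivative}

In this section we record how the four invariants change under the two operations in our induction. These are passing from $\Delta M$ to $M$, and altering a module in low degrees. Part (2) below is a form of a result of Bahran \cite{Ba2}, and parts (3) and (4) are as in \cite{Ch}.

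\begin{proposition}\label{prop:step}
Every $\FI$-module $M$ satisfies:
\begin{enumerate}
\item $\delta(M)\le\delta(\Delta M)+1$.
\item $\hm(M)=\max(\deg KM,\ \hm(\Delta M))$.
\item $t_0(M)\le t_0(\Delta M)+1$.
\item $t_1(M)\le\max(\deg KM,\ t_1(\Delta M))+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds by definition.

For (2), we have $\deg KM\le\hm(M)$ because $KM\subseteq\Gm M$. Let $c\ge\deg KM$. In degrees $>c$ the sequence $0\to M\to\Sigma M\to\Delta M\to0$ is exact. By \eqref{eq:commute}, in these degrees we get a long exact sequence
\[
\cdots\to\Hm^{i-1}(\Delta M)\to\Hm^i(M)\xrightarrow{\ \iota\ }\Sigma\Hm^i(M)\to\Hm^i(\Delta M)\to\cdots .
\]
So $\hm(M)\le c$ implies $\hm(\Delta M)\le c$. Conversely, $\hm(\Delta M)\le c$ implies $\deg K\Hm^i(M)\le c$ for all $i$, and then $\hm(M)\le c$ by \eqref{eq:torsion}.

For (3) and (4), note that $t_i(M)\le\bt_i(\bD M)+1$ by \eqref{eq:drop}. The complex $\bD M$ contains $KM$ in homological degree $1$, and the quotient is quasi-isomorphic to $\Delta M$. This gives exact sequences
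\[
\rH^{\FI}_{i-1}(KM)\to\HH_i(\bD M)\to\rH^{\FI}_i(\Delta M).
\]
The first term is zero for $i=0$, and is a quotient of $KM$ for $i=1$.
\end{proof}

\begin{lemma}\label{lem:low}
If a map $M\to M'$ is an isomorphism in degrees $>c$, then
\[
\hm(M)\le\max(\hm(M'),\ c)\qquad\text{and}\qquad t_i(M)\le\max(t_i(M'),\ c+i+1).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:commute}. The complex $(\bD^nM)_0$ is $\bigoplus_{|U|=n-p}M_U$ in homological degree $p$. So its $i$th homology $\rH_i^{\FI}(M)_n$ involves $M$ only in degrees $\ge n-i-1$, which gives the second claim.
\end{proof}

Call $M$ \emph{tame} if $\delta(M)$ and $\hm(M)$ are both finite.

\begin{corollary}\label{cor:finite}
Let $M$ be tame. For $j>\delta(M)$, the complex $\bD^jM$ is acyclic in degrees $>\hm(M)$. If $M$ takes values in finite-dimensional vector spaces, then for $n>\hm(M)$ the function $\dim M_n$ is a polynomial of degree at most $\delta(M)$.
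\end{corollary}

\begin{proof}
Work in degrees $>\hm(M)$. By Proposition~\ref{prop:step}(2), every $K\Delta^jM$ vanishes there. By \eqref{eq:main} and induction on $j$, the only homology of $\bD^jM$ there is $\rH_0=\Delta^jM$. For $j>\delta(M)$ this module is torsion, so it vanishes there by \eqref{eq:torsion}. Finally, in these degrees $\dim(\Delta^jM)_n$ is the $j$th finite difference of $\dim M_n$.
\end{proof}

\section{Type B arguments and congruence subgroups}\label{sec:B}

This section contains the key lemma, the proof of Theorem~\ref{thm:B}, and the deduction of Application~\ref{app:B}. Complexes need not be bounded.

\subsection{The key lemma}

\begin{lemma}\label{lem:key}
Let $X$ be a chain complex of $\FI$-modules, and put $g=t_0(\rH_k(\bD X))$. Then
\[
\deg K\rH_{k-1}(X)\le g\qquad\text{and}\qquad t_0(\rH_k(X))\le g+2 .
\]
If $K\rH_{k-1}(X)=0$, then $t_0(\rH_k(X))\le g+1$.
\end{lemma}

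\begin{proof}
By \eqref{eq:main}, the module $K\rH_{k-1}(X)$ is a quotient of $\rH_k(\bD X)$, so it is generated in degrees $\le g$. Non-bijective injections act on it by zero, so it vanishes in degrees $>g$. The map $\Delta\rH_k(X)\to\rH_k(\bD X)$ is therefore an isomorphism in degrees $>g$, and Lemma~\ref{lem:low} gives $t_0(\Delta\rH_k(X))\le g+1$. If $K\rH_{k-1}(X)=0$, the map is an isomorphism and $t_0(\Delta\rH_k(X))=g$. Now apply Proposition~\ref{prop:step}(3).
\end{proof}

\begin{proposition}\label{prop:gen}
Suppose $\bt_k(X)\le a$ and $\bt_{k-1}(X)\le c$, where $-1\le a<\infty$ and $-1\le c\le\infty$. Then:
\begin{enumerate}
\item $t_0(\rH_k(X))\le a+\min(a,\ c+1)$.
\item $\deg K\rH_{k-1}(X)\le a-1+\min(a-1,\ c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lem:vanish} we have $\rH_k(\bD^{a+1}X)=0$, so this module has $t_0=-1$. This settles the case $a=-1$. Otherwise, apply Lemma~\ref{lem:key} to $\bD^jX$ for $j=a,a-1,\dots,0$ in turn. Each of these $a+1$ steps raises the bound by $1$, or by $2$ if $K\rH_{k-1}(\bD^jX)\ne0$. In the latter case both $\rH_k(\bD^{j+1}X)$ and $\rH_{k-1}(\bD^jX)$ are nonzero, so $j<a$ and $j\le c$ by Lemma~\ref{lem:vanish}. There are at most $\min(a,c+1)$ such steps.

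(2) If $a\le0$ then $\rH_k(\bD X)=0$, and if $c=-1$ then $\rH_{k-1}(X)=0$. In both cases $K\rH_{k-1}(X)=0$. Otherwise, by \eqref{eq:drop}, part (1) applies to $\bD X$ with $(a-1,c-1)$ in place of $(a,c)$. Combine this with the first inequality of Lemma~\ref{lem:key}.
\end{proof}

\subsection{The Type B theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (3) follows from Proposition~\ref{prop:gen}(1). We prove the other parts by induction on $a$, keeping $b$ fixed. If $a=-1$, then $M=0$ by Lemma~\ref{lem:vanish}.

Let $a\ge0$ and put $M'=\rH_k(\bD X)$. Proposition~\ref{prop:gen}(2), used for $k$ and for $k+1$, gives
\[
\deg K\rH_{k-1}(X)\le2a-2,\qquad \deg KM\le a+b-1 .
\]
By the first inequality and \eqref{eq:main}, the inclusion $\Delta M\subseteq M'$ is an equality in degrees $>2a-2$. Proposition~\ref{prop:step}, together with \eqref{eq:delta} and Lemma~\ref{lem:low}, now gives
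\begin{align*}
\delta(M)&\le\delta(M')+1,\\
\hm(M)&\le\max(a+b-1,\ 2a-2,\ \hm(M')),\\
t_1(M)&\le\max(a+b-1,\ 2a,\ t_1(M'))+1 .
\end{align*}
By \eqref{eq:drop}, the inductive hypothesis applies to $\bD X$ with $(a-1,b)$ in place of $(a,b)$. It says that
\[
\delta(M')\le a-1,\qquad \hm(M')\le\max(2a-4,\ a+b-2),\qquad t_1(M')\le\max(2a-1,\ a+b-1).
\]
Substituting these bounds proves (1), (2) and (4).
\end{proof}

\begin{remark}
Take $a=\bt_k(X)$ and $b=\bt_{k+1}(X)$. The bounds of \cite[Theorem~5.1]{CMNR} are $\delta\le a$ and $\hm\le\max_{q<k}\hm(\rH_q(X))+\max(a,b)+a$. The last expression is at least $a+\max(a,b)-1$, so both follow from Theorem~\ref{thm:B}. If $\bt_k(X)\le\alpha k+\beta$ for all $k\geq0$, with integers $\alpha,\beta\ge0$, then the quadratic bounds given there improve to
\[
\hm\le2(\alpha k+\beta)+\alpha-1,\qquad t_0\le2(\alpha k+\beta),\qquad t_1\le2(\alpha k+\beta)+\max(1,\alpha).
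\]
Also, taking $X=M$ shows that $M$ is tame whenever $t_0(M)$ and $t_1(M)$ are finite.
\end{remark}

\subsection{Congruence subgroups}

Let $R$ and $I$ be as in Application~\ref{app:B}, and write $G_S=\GL_S(R,I)$. Let $e_i$ and $\lambda_i$ be the standard basis of $R^n$ and its dual basis. Define a simplicial complex $\SU_n$ as follows. Its simplices are the sets $\{(v_i,g_i)\}_{i\in U}$, for nonempty $U\subseteq[n]$, where $v_i\in R^n$ and $g_i\in\mathrm{Hom}_R(R^n,R)$ satisfy
\[
v_i\equiv e_i,\quad g_i\equiv\lambda_i\pmod I,\qquad g_i(v_i)=1,\qquad g_i(v_j)=0\ \text{ for } i\ne j .
\]
The group $G_n$ acts on $\SU_n$. We call the simplices $\{(e_i,\lambda_i)\}_{i\in U}$ \emph{standard}.

\begin{theorem}[{Charney \cite[Theorem~3.5 and p.~2101]{Cha}; see also \cite[\S3]{Pu}}]\label{thm:charney}
We have $\widetilde\rH_q(\SU_n)=0$ for $n\ge2q+d+3$. Every simplex of dimension at most $n-d-2$ is a $G_n$-translate of a standard one.
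\end{theorem}

The deduction below is the one in \cite[\S5]{CE} and \cite[\S\S6--7]{CMNR}, written in terms of cubes.

\begin{proof}[Proof of Application~\ref{app:B}]
Let $X_S$ be the bar complex computing $\rH_*(G_S;A)$. By Theorem~\ref{thm:B}, it suffices to show that $\HH_k(X)_n=0$ for all $k\geq0$ and $n>2k+d$.

Let $C$ be the total complex of the cube $U\mapsto\Z[G_n/G_U]$, with the subset $U\subseteq[n]$ in homological degree $n-|U|$. Shapiro's lemma identifies $X_U$, up to a quasi-isomorphism natural in $U$, with the chains of $G_n$ with coefficients in $\Z[G_n/G_U]\otimes A$. So Lemma~\ref{lem:cube} gives $\HH_k(X)_n\cong\rH_k(G_n;C\otimes A)$.

Since $I$ is proper, each vertex of $\SU_n$ determines its index $i$, and the stabilizer of the standard simplex on $[n]\setminus U$ is $G_U$. Thus $C$ is the augmented chain complex, raised by one, of the subcomplex of $\SU_n$ formed by the translates of standard simplices. This subcomplex is nonempty, and for $k\ge1$ it contains the $k$-skeleton because $k\le n-d-2$. Theorem~\ref{thm:charney} now gives $\rH_p(C)=0$ for $p\le k$. Since $C$ consists of free abelian groups, the same holds for $C\otimes A$. Hence $\rH_k(G_n;C\otimes A)=0$.
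\end{proof}

\section{Type A arguments and configuration spaces}\label{sec:A}

In this section we apply the results of \S\ref{sec:B} to an injective resolution modulo its torsion. This bounds higher local cohomology in terms of stable degree, and Theorem~\ref{thm:A} then follows from long exact sequences.

\subsection{Higher local cohomology}

\begin{lemma}\label{lem:tame}
The kernel, cokernel and image of a map $f\colon L\to M$ of tame modules are tame.
\end{lemma}

\begin{proof}
The stable degrees are finite by \eqref{eq:delta}. Regard $f$ as a two-term complex $X$, and choose $N$ larger than $\hm(L)$ and $\hm(M)$. By Corollary~\ref{cor:finite}, the complex $\bD^j\Sigma^NX$ is acyclic for all large $j$, so every $\bt_k(\Sigma^NX)$ is finite. By Theorem~\ref{thm:B}, the modules $\Sigma^N\ker f$ and $\Sigma^N\coker f$ have finite local degree. By \eqref{eq:commute}, so do $\ker f$ and $\coker f$. The image is the kernel of $M\to\coker f$.
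\end{proof}

Part (1) of the next proposition is the portion of \cite[Theorem~2.10]{CMNR} that we need. Part (2), a version of a bound in \cite{Ba1}, is used only for Application~\ref{app:A}. The complex $Q$ in the proof plays the role of the derived saturation of Sam and Snowden \cite{SS}.

\begin{proposition}\label{prop:higher}
Let $M$ be tame, with $\delta(M)\le d$ and $\hm(M)\le h$. Then:
\begin{enumerate}
\item $\deg\Hm^i(M)\le2d-2$ for $i\ge2$.
\item $t_0(M)\le\max(2d,\ h+1)$ and $t_1(M)\le\max(2d+1,\ h+2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first note that a module $T$ of finite degree has $\Hm^0(T)=T$ and $\Hm^i(T)=0$ for $i>0$. Indeed, the part of its injective hull in degrees $>\deg T$ is a submodule that meets $T$ trivially, so it is zero. Repeating this, we see that the minimal injective resolution of $T$ consists of torsion modules.

Let $M\to J$ be an injective resolution, placed in homological degrees $0,-1,-2,\dots$, and put $Q=J/\Gm J$. The long exact sequence in homology shows that
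\[
\rH_{1-i}(Q)\cong\Hm^i(M)\quad\text{for } i\ge2 .
\]
It also shows that $M\to\rH_0(Q)$ has kernel $\Hm^0(M)$ and cokernel $\Hm^1(M)$.

We claim that $\bD^jQ$ is acyclic for $j>d$. Since $\Sigma$ preserves injectives and commutes with $\Gm$, the complex $J'=\bD^jJ$ is an injective resolution of $\bD^jM$, and $\bD^jQ=J'/\Gm J'$. The homology modules of $J'$ have finite degree by Corollary~\ref{cor:finite}. By the first paragraph, the hypercohomology spectral sequence
\[
\Hm^p(\rH_{-q}(J'))\ \Longrightarrow\ \rH_{-p-q}(\Gm J')
\]
is concentrated in the column $p=0$, where it equals $\rH_{-q}(J')$. So $\Gm J'\to J'$ is a quasi-isomorphism, which proves the claim.

Thus $\bt_k(Q)\le d$ for every $k\in\Z$. For $i\ge2$, Proposition~\ref{prop:gen}(2) gives $\deg K\Hm^i(M)\le2d-2$, and (1) follows from \eqref{eq:torsion}. Theorem~\ref{thm:B} gives $t_0(\rH_0(Q))\le2d$ and $t_1(\rH_0(Q))\le2d+1$. Since $M\to\rH_0(Q)$ is an isomorphism in degrees $>h$, part (2) follows from Lemma~\ref{lem:low}.
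\end{proof}

\subsection{The Type A theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We consider only the given page and later ones. Put $V_r^k=\bigoplus_{p+q=k}E_r^{p,q}$, and let $B_r^k\subseteq Z_r^k\subseteq V_r^k$ be the boundaries and cycles. For $k\ge-1$ there are exact sequences
\begin{gather}
0\to Z_r^k\to V_r^k\to B_r^{k+1}\to0,\label{eq:ZVB}\\
0\to B_r^k\to Z_r^k\to V_{r+1}^k\to0.\label{eq:BZV}
\end{gather}
By Lemma~\ref{lem:tame} and induction on $r$, all these modules are tame. By \eqref{eq:delta}, those with superscript $k$ have stable degree at most $\delta_k$.

Fix $k\ge-1$ and a degree $n>\max(\eta_k,\eta_{k+1},2\delta_k-2)$, and write $F^i=\Hm^i(-)_n$. We claim that on every page
\begin{equation}\label{eq:pair}
F^1(V_r^k)=0\qquad\text{and}\qquad F^0(V_r^{k+1})=0 .
\end{equation}
This holds on the given page by the choice of $n$. Suppose it holds on page $r$. Then $F^0$ kills the submodules $B_r^{k+1}$ and $Z_r^{k+1}$ of $V_r^{k+1}$. Also $F^2$ kills $B_r^k$ and $Z_r^k$, by Proposition~\ref{prop:higher}(1). The exact sequence
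\[
F^0(B_r^{k+1})\to F^1(Z_r^k)\to F^1(V_r^k)\to F^1(B_r^{k+1})\to F^2(Z_r^k)
\]
coming from \eqref{eq:ZVB} shows that $F^1$ kills $Z_r^k$ and $B_r^{k+1}$. The exact sequences
\[
F^1(Z_r^k)\to F^1(V_{r+1}^k)\to F^2(B_r^k),\qquad
F^0(Z_r^{k+1})\to F^0(V_{r+1}^{k+1})\to F^1(B_r^{k+1})
\]
coming from \eqref{eq:BZV} then give \eqref{eq:pair} on page $r+1$.

Now let $k\ge0$, and take $r$ so large that $V_r^k=V_\infty^k$. The claim for $k-1$ bounds $\deg\Hm^0(V_\infty^k)$, and the claim for $k$ bounds $\deg\Hm^1(V_\infty^k)$. Proposition~\ref{prop:higher}(1) bounds the remaining local cohomology. Together these give the asserted bounds for $V_\infty^k$, and hence for its summands $E_\infty^{p,k-p}$. Finally, $M^k$ is a finite iterated extension of these summands. The bounds pass to extensions by \eqref{eq:delta} and the long exact sequence in local cohomology.
\end{proof}

\begin{remark}
Suppose the given page is $E_d$, and put $s=\max(k+2,d)$. The bound on $\hm(M^k)$ in \cite[Proposition~4.1]{CMNR} is the maximum of $\eta_\ell$ for $\ell\le k+s-d$ and of $2\delta_\ell-2$ for $\ell\le2k-d+1$. If $d\le k+1$, this list includes every term of our bound. If $d\ge k+2$, then $V_d^k=V_\infty^k$, and the bound $\eta_k$ is immediate.
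\end{remark}

\subsection{Configuration spaces}

We keep the notation of Application~\ref{app:A}. The topological input comes from the proof of \cite[Theorem~A.12]{MW}, and is recorded in this form in \cite[Theorem~4.4]{CMNR}.

\begin{theorem}[Miller--Wilson]\label{thm:MW}
The $\FI$-modules $\rH^*(\PConf(\cM);A)$ are the limit of a first quadrant spectral sequence of $\FI$-modules in which each $E_1^{p,q}$ has the form $\cI(W)$ with $\deg W\le\mu q$.
\end{theorem}

\begin{proof}[Proof of Application~\ref{app:A}]
If $\deg W\le g$, then \eqref{eq:induced} gives $\Delta^{g+1}\cI(W)=0$ and $K\Delta^j\cI(W)=0$ for all $j$. So $\delta(\cI(W))\le g$, and $\hm(\cI(W))=-1$ by Proposition~\ref{prop:step}(2). Theorem~\ref{thm:A} therefore applies to the spectral sequence of Theorem~\ref{thm:MW} with $\delta_k=\mu k$ and $\eta_k=-1$. It gives the bounds on $\delta$ and $\hm$, and Proposition~\ref{prop:higher}(2) then gives those on $t_0$ and $t_1$.
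\end{proof}

\end{document}
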